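\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{fact}{Fact}

\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Hull}{\mathrm{Hull}}
\newcommand{\om}{\omega}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\pow}{\mathcal{P}}
\newcommand{\sub}{\subseteq}
\newcommand{\sats}{\models}
\newcommand{\rest}{\!\upharpoonright\!}
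\newcommand{\itr}{\dashrightarrow}
\newcommand{\dt}{\boldsymbol{\delta}^1_2}

\begin{document}
\title{$\HOD^{L[x]}$ is a core model through $\dt$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a partial analysis of $\HOD^{L[x]}$. Under large cardinal hypotheses, for a Turing cone of
reals $x$, the model $\HOD^{L[x]}$ lies between two iterates of $M_1$, each with Woodin cardinal
$\om_2^{L[x]}$ and each with a fragment of its iteration strategy adjoined. It is an
$\om_2^{L[x]}$-cc generic extension of the smaller one, and this extension adds no subsets of
$\kappa=(\dt)^{L[x]}$. So $\HOD^{L[x]}$ agrees with an iterate of $M_1$ through rank $\kappa+1$, and
satisfies $\GCH$ up to and including $\kappa$.
\end{abstract}

\section{Introduction}

The $\HOD$ of a model of determinacy is expected to be fine structural. Steel \cite{steel} proved
that $\HOD^{L(\RR)}$ agrees with a direct limit of mice below $\boldsymbol{\delta}^2_1$, and Woodin
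went on to identify the whole model; see \cite{sw}.

The smallest models for which the question arises are the models $L[x]$, for $x$ a real of high
Turing degree. For a cone of $x$, the reals of $\HOD^{L[x]}$ are those of $M_1$, and, by a theorem
of Woodin \cite{kw}, $\om_2^{L[x]}$ is Woodin in $\HOD^{L[x]}$. Woodin computed the $\HOD$ of the
extension of $L[x]$ by the L\'evy collapse of its least inaccessible \cite{sw}. For $L[x]$ itself,
the questions of whether $\HOD$ is fine structural, and whether it satisfies $\GCH$, are raised in
\cite{kw}, \cite{sw} and \cite{ms}.

Two directed systems have been considered. The first consists of premice countable in $L[x]$.
Schlutzenberg \cite{long} showed that it is not closed under pseudo-comparison. The second, due to
Steel and Schlutzenberg \cite{mantles}, consists of all iterates of $M_1$ in $L[x]$ with Woodin
cardinal at most $\om_1^{L[x]}$. This one is directed. But its limit $M_\infty$ has Woodin cardinal
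$\om_3^{L[x]}$, and what it computes is the intersection of the ccc grounds of $L[x]$, which is not
$\HOD^{L[x]}$.

In this paper we show that $M_\infty$ nevertheless computes $\HOD^{L[x]}$ through
$\kappa=(\dt)^{L[x]}$, the supremum of the lengths of the $\boldsymbol{\Delta}^1_2$ prewellorders of
$L[x]$. We also give a smaller system, whose limit $N$ has the right Woodin cardinal,
$\om_2^{L[x]}$. This leads to bounds
\[ N[*]\sub\HOD^{L[x]}\sub N'[*'] \]
on the whole model. Here $N'$ is another iterate of $M_1$ with Woodin cardinal $\om_2^{L[x]}$, and
$*,*'$ are iteration maps on $N,N'$, restricted to the ordinals. The first inclusion is an
$\om_2^{L[x]}$-cc generic extension which adds no subsets of $\kappa$. The precise statement is the
Theorem in \S\ref{sec:analysis}. We fall short of a full analysis: we do not decide $\GCH$ in
$\HOD^{L[x]}$ strictly between $\kappa$ and $\om_2^{L[x]}$.

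A preprint of Zhu \cite{zhu} announces that $\HOD^{L[x]}$ satisfies $\GCH$, and that the
constructible closure of its part below $\om_2^{L[x]}$ is elementarily equivalent to $M_1$. To our
knowledge it has not been published, and the later paper \cite{ms} records the $\GCH$ question as
open. We do not use it. Its main theorem would give the instances of $\GCH$ obtained here. That
theorem concerns first order theories, and it gives neither the identification with $M_\infty$ and
$N$, nor the bounds above.

\bigskip

We now fix terminology and state the facts we will cite; the general background is \cite{outline}.
\emph{We assume throughout projective determinacy, and that $M_1^\#$ exists and is fully iterable.}
For $n\geq1$ let $u_n=\aleph_n^V$. The theory $\ZF^-$ includes Collection.

We use the following terms from \cite{long}. A \emph{pre-$M_1$-like} premouse is a $1$-small proper
class premouse $P$ with a Woodin cardinal $\delta^P$. A normal tree $\Tt$ on $P$ of limit length is
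\emph{maximal} if $L[M(\Tt)]$ is pre-$M_1$-like with Woodin cardinal $\delta(\Tt)$, and \emph{short}
otherwise. We call $P$ \emph{normally short-tree-iterable} if normal trees on $P$ can be continued
at successor stages and at short limit stages. We write $P\itr Q$ if $Q$ is the last model of a
normal tree on $P$ whose main branch does not drop, or $Q=L[M(\Tt)]$ for a maximal $\Tt$ on $P$. A
\emph{pseudo-comparison} or \emph{pseudo-genericity iteration} is the usual process, halted with
result $L[M(\Tt)]$ if a maximal tree $\Tt$ appears.

An \emph{iterate} will mean a non-dropping iterate of $M_1$ via a countable stack. If $P$ is an
iterate and $P\itr Q$ via a countable tree, then $Q$ is an iterate, and we write $i_{PQ}$ for the
iteration map. By \cite{fullnorm}, $\itr$ is transitive on iterates and these maps commute.
Moreover, the direct limit $M$ of a countable directed set of iterates is an iterate, and the direct
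limit maps are the maps $i_{PM}$.

Let $P$ be an iterate. We write $\BB^P$ and $\CC^P$ for its extender algebras with $\om$ and with
$\delta^P$ generators. Both are $\delta^P$-cc in $P$. By an argument of Hjorth
\cite[Lemma 3.4]{farah}, so is the finite support product of $\om$ copies of $\BB^P$. Let $I^P$ be
the class of Silver indiscernibles of $P=L[P|\delta^P]$. Then $i_{PQ}$ maps $I^P$ onto $I^Q$. For
finite nonempty $s\sub I^P$, let $s^-=s\setminus\{\max s\}$ and
\[ \gamma^P_s=\sup(\delta^P\cap\Hull^{P|\max s}(s^-)),\qquad
H^P_s=\Hull^{P|\max s}(\gamma^P_s\cup s^-). \]
Then $P=\bigcup_sH^P_s$ and $\delta^P=\sup_n\gamma^P_{\{u_1,\ldots,u_n\}}$.

\begin{fact}[{see \cite[\S3]{sw}, \cite{mantles}}]\label{fact:length}
Let $W\sats\ZFC$ be an inner model, and let $\eta<\om_1$ be regular and uncountable in $W$.
\begin{enumerate}
\item[(a)] Let $P$ be an iterate with $\delta^P\leq\eta$ and $P|\delta^P\in W$. Let $A\in W$ be a
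real, or, if $\delta^P=\eta$, a subset of $\eta$. The pseudo-genericity iteration of $P$ for $A$ has
a result $Q$ with $P\itr Q$ and $\delta^Q\leq\eta$, and $A$ is generic over $Q$ for $\BB^Q$,
respectively $\CC^Q$.
\item[(b)] Let $P_0,P_1$ be pre-$M_1$-like and normally short-tree-iterable in $W$, with
$P_i|\delta^{P_i}\in\HC^W$. Their pseudo-comparison has a result $Q$ with $P_0,P_1\itr Q$ and
$\delta^Q\leq\eta$.
\end{enumerate}
\end{fact}

These processes are recursions of length at most $\eta$, guided at stages below $\eta$ by
Q-structures of height less than $\eta$. So $Q|\delta^Q$ belongs to every transitive model of $\ZF^-$
which has $H_\eta^W$ and the inputs as elements.

The next fact comes from Woodin's method of covering a directed system by the hulls $H^Q_s$. Suppose
that $\Ee$ is a countable directed set of iterates, with limit $M$. We call $Q\in\Ee$
\emph{$s$-stable} if $i_{QR}(s)=s$ whenever $Q\itr R\in\Ee$. As $M$ is wellfounded, for each finite
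$s\sub\OR$ the $s$-stable models are cofinal in $\Ee$; they are also closed upward. Let
$\alpha^*=i_{QM}(\alpha)$, where $Q$ is any $\{\alpha\}$-stable model.

\begin{fact}[{\cite{sw}; in this form, \cite[\S2]{mantles}}]\label{fact:cover}
Let $P\in\Ee$ and $e=\{Q|\delta^Q:Q\in\Ee\}$. Suppose that $e\in P$ and that, for all $Q\in\Ee$, we
have $P\itr Q$ and $\delta^Q=\delta^P$, and $P$ is a generic extension of $Q$ via a forcing
contained in $Q|\delta^Q$. (So $I^Q=I^P$, and the maps of the system fix $I^P$ pointwise.) Then $M$
and $*$ are definable over $P$ from $e$. For $Q\in\Ee$ and finite nonempty $s\sub I^P$, the map
$i_{QM}\rest H^Q_s$ is definable over $P$ from $e$, $Q|\delta^Q$ and $s$. The defining formulas do
not depend on $P$ or $\Ee$.
\end{fact}

\begin{fact}[Bukovsk\'y \cite{bukovsky}]\label{fact:buk}
Let $W_0$ be an inner model of $W$, both satisfying $\ZFC$, and let $\delta$ be regular and
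uncountable in $W$. Suppose that for every ordinal $\theta$ and $f:\theta\to\OR$ in $W$, there is
$g\in W_0$ with $f(\alpha)\in g(\alpha)$ and $|g(\alpha)|^{W_0}<\delta$ for all $\alpha<\theta$.
Then $W$ is a $\delta$-cc generic extension of $W_0$.
\end{fact}

\bigskip

Here is the idea of the proof. An iterate $P$ with Woodin cardinal $\om_1^{L[x]}$ can have $L[x]$ as
a $\BB^P$-extension. Since $\BB^P$ need not be homogeneous, this does not tell $P$ the theory of the
ordinals in $L[x]$. In \cite{long}, the product of $\om$ copies of $\BB^P$ was used to produce a
long comparison. We use the same product because it is homogeneous. It yields a larger model $L[y]$
with the same $\om_1$, and $P$ does know the theory of the ordinals in $L[y]$. The key point, proved
in \S\ref{sec:ordinals}, is that $L[x]$ and $L[y]$ satisfy the same statements about ordinals below
$(\dt)^{L[x]}$.

\section{The ordinals below $\dt$}\label{sec:ordinals}

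Write $\eta_x=\om_1^{L[x]}$ and $\kappa_x=(\dt)^{L[x]}$. Since $L[x]$ has only $\eta_x$ many
$\boldsymbol{\Delta}^1_2$ prewellorders, $\kappa_x<\om_2^{L[x]}$. Since these prewellorders are
closed under countable sums, $\kappa_x$ has uncountable cofinality in $L[x]$.

Call $f:\RR\to\om_1$ \emph{invariant} if it is projective in the codes and $f(x)=f(y)$ whenever
$L[x]=L[y]$. Using sharps, the relation $L[x]\sats\varphi(x,\vec\alpha,u_1,\ldots,u_n)$ is
projective in $x$ and codes for the countable ordinals $\vec\alpha$. So all the sets and functions
defined in this section are projective.

We use two consequences of determinacy due to Martin; see \cite{mss}. A projective Turing invariant
set contains a cone or is disjoint from one. And a projective set of reals which is cofinal in the
Turing degrees contains $[T]$ for some pointed perfect tree $T$; every $x\geq_TT$ is then Turing
equivalent to a member of $[T]$.

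\begin{lemma}\label{lem:invariant}
Let $f$ be invariant, with $f(x)<\kappa_x$ for all $x$. Then there is a cone $C$ such that
$f(x)=f(y)$ whenever $x,y\in C$ and $\eta_x=\eta_y$.
\end{lemma}

\begin{proof}
Fix a $\Sigma^1_2$ set whose sections $\prec_c$, for $c\in\RR$, enumerate the
$\boldsymbol{\Sigma}^1_2$ binary relations on $\RR$. Let $Z$ be the set of $w=\langle x,c\rangle$
such that
\[ L[w]\sats\text{``}\prec_c\text{ is wellfounded, with rank greater than }f(w)\text{''}. \]
For each $x$ there is $c\in L[x]$ with $\langle x,c\rangle\in Z$, because $f(x)<\kappa_x$ and $f$ is
invariant. So there is a pointed perfect tree $T$ with $[T]\sub Z$. Define
\[ (w,a)\prec(w',a')\iff w=w'\in[T]\text{ and }a\prec_{(w)_1}a'. \]
This relation is $\Sigma^1_2(T)$. By Shoenfield absoluteness, $\prec_{(w)_1}$ is wellfounded in $V$
for each $w\in[T]$. So $\prec$ is wellfounded.

For infinite $\eta$, let $S_\eta\in L[T]$ be the Shoenfield tree for $\prec$, restricted to ordinals
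below $\eta$. Then $p[S_\eta]$ is contained in $\prec$. The proof of the Kunen--Martin theorem
\cite[2G.2]{mosch} constructs from $S_\eta$ a wellfounded relation on finite sequences from $\eta$,
whose rank bounds the rank of $p[S_\eta]$. The construction takes place in $L[T]$. So there is an
ordinal $\rho(\eta)<(\eta^+)^{L[T]}$, uniformly definable in $L[T]$ from $T$ and $\eta$, which
exceeds the rank of $p[S_\eta]$. Let $b_\eta$ be the $L[T]$-least surjection of $\eta$ onto
$\rho(\eta)$.

Suppose that $T\in L[x]$, and let $w\in[T]$ be such that $L[w]=L[x]$. The restriction of $\prec$ to
$L[x]$ is contained in $p[S_{\eta_x}]$, and it contains a copy of $(\prec_{(w)_1})^{L[w]}$. Hence
$f(x)=f(w)<\rho(\eta_x)$. So we may let $g(x)$ be the least $\gamma<\eta_x$ with
$b_{\eta_x}(\gamma)=f(x)$. Set $g(x)=0$ if $T\notin L[x]$. Then $g$ is invariant.

A standard argument now shows that $g$ is constant on a cone. Since $g(x)$ is countable in $L[x]$,
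the set of $w=\langle x,c\rangle$ such that $c$ codes a wellorder of length $g(w)$ is cofinal. So it
contains $[T']$ for a pointed perfect $T'$. By $\boldsymbol{\Sigma}^1_1$-boundedness, $g$ is bounded
below $\om_1$ on $[T']$, and hence on the cone above $T'$. As the cone filter is countably complete,
$g$ takes a constant value $\gamma$ on a cone. So on a cone, $f(x)=b_{\eta_x}(\gamma)$.
\end{proof}

\begin{lemma}\label{lem:absolute}
For a cone of $x$, the following holds. Let $y$ be a real with $x\in L[y]$ and $\eta_y=\eta_x$. Then
for all formulas $\varphi$ in the language of set theory and all $\alpha_1,\ldots,\alpha_m<\kappa_x$,
\[ L[x]\sats\varphi(\vec\alpha,u_1,\ldots,u_n)\iff L[y]\sats\varphi(\vec\alpha,u_1,\ldots,u_n). \]
\end{lemma}

\begin{proof}
It is enough to find a cone for each $\varphi$. If there is none for $\varphi$, then the conclusion
fails for $\varphi$ on a cone. When it fails at $x$, let $(f_1(x),\ldots,f_m(x))$ be the
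lexicographically least $\vec\alpha$ for which some $y$ witnesses the failure. Otherwise let
$f_i(x)=0$. Each $f_i$ is invariant, and $f_i(x)<\kappa_x$.

Fix a cone $C$ on which the conclusion fails, which is as in Lemma~\ref{lem:invariant} for each
$f_i$, and on which the truth value of
\[ L[x]\sats\varphi(f_1(x),\ldots,f_m(x),u_1,\ldots,u_n) \]
is constant. Let $x\in C$, and let $y$ witness the failure at $x$ for
$\vec\alpha=(f_1(x),\ldots,f_m(x))$. Replacing $y$ with $\langle x,y\rangle$, we may assume that
$y\in C$. As $\eta_y=\eta_x$, we have $f_i(y)=f_i(x)$ for each $i$. So $L[x]$ and $L[y]$ agree about
$\varphi(\vec\alpha,u_1,\ldots,u_n)$, contrary to the choice of $y$.
\end{proof}

\section{The direct limits}\label{sec:limits}

Fix $x\geq_TM_1^\#$ and let $\eta=\eta_x$. We define a \emph{small} and a \emph{large} system, and
treat them together. They differ only in the choice of an ordinal $\lambda$, and of an ordinal
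$\lambda^P$ for each pre-$M_1$-like $P$:
\begin{enumerate}
\item[--] In the small case, $\lambda$ is the least ordinal above $\eta$ with
$L_\lambda[x]\sats\ZF^-$, and $\lambda^P$ is the least ordinal above $\delta^P$ with
$P|\lambda^P\sats\ZF^-$.
\item[--] In the large case, $\lambda=\om_2^{L[x]}$ and $\lambda^P=((\delta^P)^+)^P$.
\end{enumerate}
Since $L_\eta[x]=\HC^{L[x]}$, both $\lambda$ and the set $L_\lambda[x]$ are definable over the
universe of $L[x]$ without parameters.

Let $\Gg$ be the set of pre-M$_1$-like $P$ such that:
\begin{enumerate}
\item[--] $\delta^P=\eta$, $\lambda^P=\lambda$ and $P|\eta\in L_\lambda[x]$, and
\item[--] $L[x]$ is a generic extension of $P$ via a forcing $\PP\sub P|\eta$ which belongs to
$P|\lambda$ and is $\eta$-cc in $P$.
\end{enumerate}
Let $\Ff$ be the set of iterates in $\Gg$. For pre-$M_1$-like $P$, let $\Ff^P$ consist of $P$ and
those $Q$ such that $P\itr Q$, $\delta^Q=\delta^P$, $Q|\delta^Q\in P|\lambda^P$, and the canonical
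code of $P|\delta^P$ as a subset of $\delta^P$ is $\CC^Q$-generic over $Q$. Identifying $Q$ with
$Q|\delta^Q$, the set $\Gg$ is definable over $L[x]$, and $\Ff^P$ is definable over $P$, uniformly
and without parameters.

In the large case, the results of this section are essentially those of \cite{mantles}, which builds
on \cite{sw} and \cite{varsovian}. We give proofs because we need the small case too. The first
proof uses the known technique of Boolean-valued comparison.

\begin{lemma}\label{lem:directed}
Let $S$ be an iterate with $\delta^S\leq\eta$ and $S|\delta^S\in L_\lambda[x]$.
\begin{enumerate}
\item[\textup{(a)}] There is $Q\in\Ff$ such that $S\itr Q$ and $x$ is $\BB^Q$-generic over $Q$.
\item[\textup{(b)}] If $P\in\Ff$, then $\Ff^P\sub\Ff$, and there is $Q\in\Ff^P$ such that $S\itr Q$.
\end{enumerate}
So $\Ff$ is nonempty and directed, and $\Ff^P$ is cofinal in $\Ff$ for each $P\in\Ff$.
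\end{lemma}

\begin{proof}
(a) Let $Q$ be the result of the pseudo-genericity iteration of $S$ for $x$. By
Fact~\ref{fact:length}, $\delta^Q\leq\eta$ and $Q|\delta^Q\in L_\lambda[x]$. So $Q[x]=L[x]$, and the
chain condition gives $\delta^Q=\eta$. In the large case it also gives $\lambda^Q=\lambda$. In the
small case, $\lambda^Q\leq\lambda$ because $Q|\lambda$ is an inner model of $L_\lambda[x]$. And
$\lambda\leq\lambda^Q$ because $\BB^Q\in Q|\lambda^Q$, so that $(Q|\lambda^Q)[x]\sats\ZF^-$. Hence
$Q\in\Ff$.

(b) Let $L[x]=P[G]$, where $G\sub\PP$ and $\PP$ is as in the definition of $\Gg$. We may assume that
$\PP\sub\eta$.

Let $Q\in\Ff^P\setminus\{P\}$. Then $P=Q[P|\eta]$, and $\lambda^Q=\lambda$ by the argument in (a).
Choose a $\CC^Q$-name $\dot\PP\in Q|\lambda$ for $\PP$, and a condition in the generic filter which
forces $\dot\PP$ to be an $\eta$-cc forcing contained in $\eta$. Below this condition, the iteration
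$\CC^Q*\dot\PP$ is $\eta$-cc in $Q$, and the pairs $(c,\check\alpha)$ with $\alpha<\eta$ are dense
in it. This witnesses that $Q\in\Ff$.

Now consider $S$. By the chain condition, $x$ has a $\PP$-name in $P|\eta$. So
$L_\lambda[x]\sub(P|\lambda)[G]$, and $S|\delta^S$ has a name $\dot S\in P|\lambda$. Let $p\in G$
force that $L[\dot S]$ is pre-$M_1$-like and normally short-tree-iterable, with Woodin cardinal
$\OR^{\dot S}\leq\eta$.

Working in $P$, we build a padded normal tree $\Tt$ on $P$, and a name $\dot\Uu$ for a padded normal
tree on $L[\dot S]$. At stage $\alpha$, let $\gamma_\alpha$ be the least $\gamma$ such that some
$q\leq p$ forces that $M^\Tt_\alpha|\gamma$ and $M^{\dot\Uu}_\alpha|\gamma$ are defined and
distinct. Each tree uses the extender indexed at $\gamma_\alpha$ in its current model, if there is
one, and otherwise pads. Thus
\begin{equation}\label{eqn:disagree}
p\text{ does not force that }E^\Tt_\alpha=E^{\dot\Uu}_\alpha.
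\end{equation}
If there is no such $\gamma$, we stop and set $R=M^\Tt_\alpha$. At a limit stage, let $K$ be the
common part of the models so far. If $L[K]$ is pre-$M_1$-like with Woodin cardinal $\OR^K$, we stop
and set $R=L[K]$. Otherwise we continue along the branches given by the Q-structure for $K$. For
$\alpha<\eta$ we have $\gamma_\alpha<\eta$.

We claim that the process stops at some stage $\leq\eta$. If not, then at stage $\eta$ we obtain a
branch $b\in P$ of $\Tt$ and a name $\dot c$ for a branch of $\dot\Uu$. Neither limit model is
pre-$M_1$-like with Woodin cardinal $\leq\eta$, as we did not stop. So along each branch some
ordinal below $\eta$ is sent to $\eta$. In any extension by a generic containing $p$, the usual
proof that comparison terminates now gives a club of $\mu<\eta$ such that $\mu$ is on both branches,
and the first extenders used along them after $\mu$ are compatible. By the initial segment
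condition, these extenders are equal. Since $\PP$ is $\eta$-cc, $p$ forces this of one fixed $\mu$.
Equal extenders have the same index, and so are used at the same stage. This contradicts
(\ref{eqn:disagree}).

Next we claim that $P\itr R$ and $S\itr R$. If we stopped with $R=L[K]$, this follows from the
definition of $\itr$, together with $1$-smallness if one of the trees is eventually padded.
Otherwise $p$ forces that one last model is an initial segment of the other. Suppose that the main
branch of $\Tt$ drops. Then its last model is an unsound set premouse. So $p$ forces that the main
branch of $\dot\Uu$ also drops and that the last models are equal. The maps from the last drops are
then both the core embedding, so $p$ forces that their first extenders are equal, contradicting
(\ref{eqn:disagree}). Hence $R$ is a proper class. The last model of $\dot\Uu^G$ is an initial
segment of $R$, so it is sound, and therefore equal to $R$. This proves the claim.

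It follows that $\delta^R=\eta$. The recursion uses only $P|\eta$, $\PP$, $p$, $\dot S$ and
Q-structures of height less than $\eta$. So $R|\eta\in P|\lambda$. Finally, apply
Fact~\ref{fact:length}(a) in $P$ to get $Q$ such that $R\itr Q$ and $P|\eta$ is $\CC^Q$-generic over
$Q$. Then $Q\in\Ff^P$ and $S\itr Q$.
\end{proof}

Let $M$ be the direct limit of $\Ff$, and let $*$ be the associated map on the ordinals. By
Lemma~\ref{lem:directed} and Fact~\ref{fact:cover}, $M$ and $*$ are definable over each $P\in\Ff$,
uniformly and without parameters. Let $M[*]=L[M|\delta^M,*]$. Part (a) below shows that $M[*]$ is
$M$ with a fragment of its iteration strategy adjoined.

\begin{lemma}\label{lem:limit}
Let $\delta=\delta^M$.
\begin{enumerate}
\item[\textup{(a)}] The map $*$ is the restriction to $\OR$ of the iteration map from $M$ to the
limit of $\Ff^M$. For each $\gamma<\delta$, $*\rest\gamma\in M$.
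\item[\textup{(b)}] Let $A$ be a set of ordinals. Suppose there are a formula $\psi$ and a finite
$s\sub\OR$ such that $A=\{\alpha:P\sats\psi(\alpha,s)\}$ for cofinally many $P\in\Ff$. Then
$A\in M[*]$, and if $\sup A<\delta$ then $A\in M$.
\item[\textup{(c)}] $V_\delta^{M[*]}=V_\delta^M$.
\item[\textup{(d)}] $M$ and $*$ are definable over the universe of $L[x]$ without parameters,
uniformly in $x$. So $M[*]\sub\HOD^{L[x]}$.
\item[\textup{(e)}] The least measurable cardinal of $M$ is $\eta$. If $\mu<\delta$ is regular in
$M$ and has uncountable cofinality in $L[x]$, then $\mu$ is measurable in $M$.
\item[\textup{(f)}] In the small case, $\delta=\om_2^{L[x]}$. In the large case, $\delta$ is
$\om_2^{L[x]}$ or $\om_3^{L[x]}$. In both, $L[x]$ is a $\delta$-cc generic extension of $M[*]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By elementarity, Fact~\ref{fact:cover} applies to $M$ and $\Ff^M$. Let $k$ be the iteration map
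from $M$ to the limit of $\Ff^M$. Given $\alpha$, choose an $\{\alpha\}$-stable $P\in\Ff$ with
$\alpha=i_{PM}(\bar\alpha)$ for some $\bar\alpha$, and choose $s\sub I^P$ with
$\bar\alpha\in H^P_s$. In $P$, the map which Fact~\ref{fact:cover} defines from $\Ff^P$, $P|\eta$
and $s$ sends $\bar\alpha$ to $\alpha$. Apply $i_{PM}$. In $M$, the map defined from $\Ff^M$,
$M|\delta$ and $i_{PM}(s)$ sends $\alpha$ to $\alpha^*$. Since $i_{PM}(s)\sub I^M$, that map is a
restriction of $k$. So $k(\alpha)=\alpha^*$. The second statement follows because
$k\rest\gamma^M_t\in M$ for all finite nonempty $t\sub I^M$.

(b) Given $\alpha$, choose an $(s\cup\{\alpha\})$-stable $P$ as in the hypothesis. Applying
$i_{PM}$, we see that $\alpha\in A$ iff $M\sats\psi(\alpha^*,s^*)$. So $A\in M[*]$. If
$\sup A<\delta$, then $A\in M$ by (a).

(c) Every set of ordinals in $M[*]$ is definable there from $M|\delta$, $*$ and an ordinal. So it
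satisfies the hypothesis of (b). Hence $M$ and $M[*]$ have the same bounded subsets of $\delta$,
which is inaccessible in $M$.

(d) Let $\psi(a)$ be the formula which, over each $Q\in\Ff$, defines ``$a=M|\delta$'', or the one
which defines ``$a$ is in the graph of $*$''. We claim that $a$ has the property so defined iff
$L[x]$ satisfies the following:
\begin{quote}
For every normally short-tree-iterable pre-$M_1$-like $P$ with $P|\delta^P\in\HC$, there are $R$ and
$Q\in\Gg$ such that $P\itr R\itr Q$ and $Q\sats\psi(a)$.
\end{quote}
Suppose the displayed statement holds, and take $P=M_1$. Then $R$ and $Q$ are iterates, so $Q\in\Ff$
and $a$ has the property. Conversely, suppose $a$ has the property, and let $P$ be given. Let $R$ be
the result of the pseudo-comparison of $P$ with $M_1$. Then $R$ is an iterate, and by
Fact~\ref{fact:length}(b), $P\itr R$, $\delta^R\leq\eta$ and $R|\delta^R\in L_\lambda[x]$. By
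Lemma~\ref{lem:directed}(a) there is $Q\in\Ff$ with $R\itr Q$, and $Q\sats\psi(a)$.

(e) Iterate $M_1$ linearly at its least measurable, countably many times in $L[x]$, and apply
Lemma~\ref{lem:directed}(a). This shows that the least measurables of the models in $\Ff$ are
cofinal in $\eta$. Each $i_{PM}$ is the identity below the least measurable of $P$. So the least
measurable of $M$ is $\eta$.

Now let $\mu=i_{PM}(\bar\mu)<\delta$ be regular and not measurable in $M$. Then $i_{PM}$ is
continuous at $\bar\mu$. Also $\bar\mu<\eta$, and $i_{PM}\rest\bar\mu\in L[x]$ by
Fact~\ref{fact:cover}. So $\mu$ has countable cofinality in $L[x]$.

(f) For an iterate $P$, let $h^P(\rho,\alpha)$ be the set of ordinals $\beta$ such that some
condition in $\BB^P$ forces ``the $\rho$th element of $L[\dot x]$ is a function sending $\alpha$ to
$\beta$'', where $\dot x$ names the generic real. This set has size less than $\delta^P$ in $P$. Let
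$f:\theta\to\OR$ be the $\rho$th element of $L[x]$. Given $\alpha<\theta$, choose a
$\{\rho,\alpha,f(\alpha)\}$-stable $P\in\Ff$ over which $x$ is $\BB^P$-generic. Then
$f(\alpha)\in h^P(\rho,\alpha)$, and so
\begin{equation}\label{eqn:cover}
f(\alpha)^*\in h^M(\rho^*,\alpha^*).
\end{equation}

Suppose that $\theta<\delta$ and $f$ maps $\theta$ onto $\delta$. By (a), the set
$X=\bigcup_{\alpha<\theta}h^M(\rho^*,\alpha^*)$ is in $M$, and it has size less than $\delta$ there.
But by (a) and (\ref{eqn:cover}), every $\gamma<\delta$ injects into $X$ in $M$. This is impossible,
as $\delta$ is inaccessible in $M$. So $\delta$ is a cardinal of $L[x]$, and $\delta>\eta$ by (e).

Let $P\in\Ff$ and $s=\{u_1,\ldots,u_n\}$. Then $\gamma^M_s$ is the union of the ranges of the maps
$i_{QM}\rest\gamma^Q_s$ for $Q\in\Ff^P$. This family of maps is in $P$, by Fact~\ref{fact:cover}. So
$\gamma^M_s$ has size at most $|\lambda|$ in $L[x]$. Hence $\delta\leq(\lambda^+)^{L[x]}$, which is
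$\om_2^{L[x]}$ in the small case and $\om_3^{L[x]}$ in the large case.

Finally, for any $f$ as above, let $g(\alpha)=\{\beta:\beta^*\in h^M(\rho^*,\alpha^*)\}$. Then
$g\in M[*]$, each $g(\alpha)$ has size less than $\delta$ there, and $f(\alpha)\in g(\alpha)$ by
(\ref{eqn:cover}). So Fact~\ref{fact:buk} applies.
\end{proof}

\section{The analysis of $\HOD^{L[x]}$}\label{sec:analysis}

Write $N^x$ for the limit of the small system and $M^x_\infty$ for the limit of the large one. By
Lemma~\ref{lem:directed}(a), $M^x_\infty$ is the model $M_\infty$ of the introduction.

\begin{theorem}
Assume projective determinacy, and that $M_1^\#$ exists and is fully iterable. For a cone of reals
$x$, the following hold, where $H=\HOD^{L[x]}$, $N=N^x$, $\kappa=(\dt)^{L[x]}$ and
$\delta=\om_2^{L[x]}$.
\begin{enumerate}
\item[\textup{(1)}] $N$ is an iterate of $M_1$ with Woodin cardinal $\delta$, and
$V_\delta^{N[*]}=V_\delta^N$. The model $H$ is a $\delta$-cc generic extension of $N[*]$.
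\item[\textup{(2)}] $V^H_{\kappa+1}=V^N_{\kappa+1}=V^{M^x_\infty}_{\kappa+1}$. Moreover, $\kappa$ is
measurable in $H$, and $M^x_\infty|\kappa\prec M^x_\infty|\delta$.
\item[\textup{(3)}] There is a real $x'\in L[x]$, with $x'\geq_TM_1^\#$, such that
$N'=M_\infty^{x'}$ has Woodin cardinal $\delta$ and $H\sub N'[*']$, where $*'$ is the associated
map. In particular,
\[ V_\delta^N\sub V_\delta^H\sub V_\delta^{N'}. \]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $C$ be a cone above $M_1^\#$ on which Lemma~\ref{lem:absolute} holds. We first prove (1) and (2)
for all $x\in C$.

By Lemma~\ref{lem:limit}, $N[*]\sub H\sub L[x]$, and $L[x]$ is a $\delta$-cc generic extension of
$N[*]$. By the intermediate model theorem, $H$ is an extension of $N[*]$ via a complete subalgebra,
which is also $\delta$-cc. The rest of (1) is in Lemma~\ref{lem:limit}.

For (2), let $M$ be either $N$ or $M^x_\infty$, and let $\Ff$ be its system. We claim that
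\begin{equation}\label{eqn:power}
\pow(\kappa)\cap H=\pow(\kappa)\cap M.
\end{equation}
We know that $M\sub H$. Suppose that (\ref{eqn:power}) fails, and let $A$ be the $\OD^{L[x]}$-least
subset of $\kappa$ in $H\setminus M$. By Lemma~\ref{lem:limit}(d), there is a formula $\varphi$,
without parameters, such that $A=\{\alpha<\kappa:L[x]\sats\varphi(\alpha)\}$.

Let $P\in\Ff$ be such that $x$ is $\BB^P$-generic over $P$. Let $\PP^P$ be the finite support
product of $\om$ copies of $\BB^P$. Choose a $P$-generic $G\sub\PP^P$ whose first real is $x$, and
let $y$ code the sequence of generic reals. Since $P\sub L[x]$, we have $P[G]=L[y]$. Since $\PP^P$
is $\delta^P$-cc and $\delta^P=\eta_x$, we have $\eta_y=\eta_x$. Also, $\PP^P$ is weakly
homogeneous, because a permutation of the coordinates moves the support of one given condition off
the support of another. So by Lemma~\ref{lem:absolute}, for all $\alpha<\kappa$,
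\[ \alpha\in A\iff L[y]\sats\varphi(\alpha)\iff
P\sats\text{``}\PP^P\text{ forces }\varphi(\check\alpha)\text{''}. \]
This holds for cofinally many $P\in\Ff$, by Lemma~\ref{lem:directed}(a). As
$\kappa<\delta\leq\delta^M$, Lemma~\ref{lem:limit}(b) gives $A\in M$. This contradiction proves
(\ref{eqn:power}).

To locate $\kappa$, we use the following observation:
\begin{equation}\label{eqn:raise}
\begin{gathered}
\text{for every }\beta<\delta\text{ there is }y\geq_Tx\text{ such that}\\
L[y]\text{ is a ccc extension of }L[x],\quad\kappa_y>\beta,\quad M^y_\infty=M^x_\infty.
\end{gathered}
\end{equation}
In $L[x]$, take $B\sub\eta_x$ coding a wellorder of length greater than $\beta$. Force with almost
disjoint coding to code $B$ by a real $c$, relative to the canonical almost disjoint sequence of
$L[x]$, and let $y=\langle x,c\rangle$. In $L[y]$, the set $B$ is $\Delta_1$ over $\HC$ in the
parameter $y$. So the wellorder it codes induces a $\boldsymbol{\Delta}^1_2$ prewellorder on the
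codes for countable ordinals, and $\kappa_y>\beta$. The forcing is ccc and has size $\eta_x$. So any
$P$ in the large system for $x$ is also in the large system for $y$. Both limits are then the limit
of $\Ff^P$. This proves (\ref{eqn:raise}).

Now $\kappa$ is regular in $H$. For suppose its cofinality in $H$ is $\xi<\kappa$, and let
$h:\xi\to\kappa$ be the $\OD^{L[x]}$-least cofinal map. Take $y$ as in (\ref{eqn:raise}) with
$\beta=\kappa$. By Lemma~\ref{lem:absolute}, $\xi$ is the cofinality of $\kappa_y$ in $\HOD^{L[y]}$,
and the $\OD^{L[y]}$-least cofinal map $\xi\to\kappa_y$ takes the same values as $h$. This is
impossible, as $\kappa_y>\kappa$.

Since $\kappa$ has uncountable cofinality in $L[x]$, it is measurable in $M$, by
Lemma~\ref{lem:limit}(e). By (\ref{eqn:power}) and $M\sub H$, it is measurable in $H$, and
$V^H_{\kappa+1}=V^M_{\kappa+1}$.

Next we claim that
\begin{equation}\label{eqn:hull}
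\delta\cap\Hull^{M^x_\infty}(\kappa\cup\{\delta\}\cup\{u_1,u_2,\ldots\})=\kappa.
\end{equation}
Otherwise there are a term $t$ and ordinals $\vec\alpha$ below $\kappa$ such that
$\beta=t^{M^x_\infty}(\vec\alpha,\delta,\vec u)$ lies in $[\kappa,\delta)$. By
Lemma~\ref{lem:limit}(d), the assertion ``$t^{M_\infty}(\vec\alpha,\om_2,\vec u)\geq\dt$'' is a
statement about $\vec\alpha$ and $\vec u$ in the language of set theory. It is true in $L[x]$, and
false in $L[y]$ for $y$ as in (\ref{eqn:raise}). This contradicts Lemma~\ref{lem:absolute}. So
(\ref{eqn:hull}) holds. It implies that $M^x_\infty|\kappa\prec M^x_\infty|\delta$, which completes
the proof of (2).

From (\ref{eqn:hull}) we also recover the fact, proved in \cite{mantles} by an argument of Steel,
that the Woodin cardinal of $M^x_\infty$ is $\om_3^{L[x]}$. For otherwise it is $\delta$, by
Lemma~\ref{lem:limit}(f). Then the ordinals $\gamma^{M^x_\infty}_{\{u_1,\ldots,u_n\}}$ are cofinal
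in $\delta$, while by (\ref{eqn:hull}) they are all below $\kappa$.

For (3), consider the reals $x$ such that, for some $x'\in C$, the model $L[x]$ is a
$\Coll(\om,\eta_{x'})$-generic extension of $L[x']$. They form a projective, Turing invariant,
cofinal set, which therefore contains a cone. Fix such $x$ and $x'$, and let $N'=M^{x'}_\infty$. By
the previous paragraph, $\delta^{N'}=\om_3^{L[x']}=\delta$.

Let $P$ be in the large system for $x'$. Then $L[x]$ is a generic extension of $P$ via a forcing of
size $\delta^P$ which makes $\delta^P$ countable. So it is a $\Coll(\om,\delta^P)$-extension of $P$.
Let $A$ be a set of ordinals in $H$, say $A=\{\alpha:L[x]\sats\varphi(\alpha,s)\}$, where
$s\sub\OR$ is finite. By homogeneity,
\[ A=\{\alpha:P\sats\text{``}\Coll(\om,\delta^P)\text{ forces }
\varphi(\check\alpha,\check s)\text{''}\}. \]
This holds for every such $P$. So $A\in N'[*']$, by Lemma~\ref{lem:limit}(b) for $x'$. Hence
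$H\sub N'[*']$, and Lemma~\ref{lem:limit}(c) gives $V^H_\delta\sub V^{N'}_\delta$.
\end{proof}

\begin{corollary}
For a cone of $x$, with notation as above, $H\sats 2^\mu=\mu^+$ for every infinite $H$-cardinal
$\mu\leq\kappa$. The least measurable cardinal of $H$ is $\om_1^{L[x]}$. Every $\mu\leq\kappa$ which
is regular in $H$ and has uncountable cofinality in $L[x]$ is measurable in $H$.
\end{corollary}

\begin{proof}
These statements hold with $N$ in place of $H$, by $\GCH$ in $N$ and Lemma~\ref{lem:limit}(e). They
pass to $H$ because $N\sub H$ and $V^N_{\kappa+1}=V^H_{\kappa+1}$.
\end{proof}

The least cardinal of $M^x_\infty$ which is strong up to its Woodin cardinal lies below $\delta$
\cite[\S8]{mantles}. By (\ref{eqn:hull}) it lies below $\kappa$, and so within the part of $H$
computed here. We do not know whether it, or any other cardinal $\mu\leq\kappa$, is
${<}\delta$-strong in $H$. If one is, then $\GCH$ holds in $H$ below $\delta$, by reflection to
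$V^H_\mu$.

\end{document}
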